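\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\uk}{\underline{k}}
\newcommand{\ModL}{\mathrm{Mod}_p\mathrm{L}}

\title{Ext Groups of Finite EI Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $p$ be a prime. We determine all sequences $\dim\Ext^n(M,N)$ that occur for representations of finite EI categories over $\mathbb F_p$. They are exactly the polynomially bounded sequences computable in logarithmic space with counting modulo $p$, and each of them occurs for a category which is Koszul in Li's generalized sense. We also characterize the finite EI categories satisfying the Evens--Venkov theorem.
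\end{abstract}
\maketitle

\section{Introduction}

A finite EI category is a category with finitely many morphisms in which every endomorphism is invertible. Li's generalized Koszul theory \cite{Li} was designed as a tool for understanding the Ext groups of representations of such categories. For the two basic families of examples, the shape of these groups is well known. Over a finite poset they vanish in high degrees. Over a finite group they are finitely generated over the cohomology ring \cite{Evens,Venkov}, so their dimensions are eventually quasi-polynomial. In this paper we find out which dimensions occur in general, and how much the Koszul property restricts them.

Several partial results are available. Xu found a finite EI category whose cohomology ring is not finitely generated \cite{Xu1}, and proved finite generation for transporter categories \cite{Xu2}. Webb \cite{Webb} and Wang \cite{Wang} characterized the finite EI categories which are standardly stratified and Gorenstein, respectively. None of these results describes the possible Ext groups. For local algebras, Anick constructed irrational Poincar\'e series and proved undecidability theorems \cite{Anick1,Anick2}, but his examples depend on exponential growth, which cannot occur here.

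The answer is expressed by a standard complexity class. A set of words belongs to $\ModL$ if there is a nondeterministic Turing machine, working in logarithmic space and polynomial time, whose number of accepting computations is prime to $p$ exactly on the words of the set. We call $g:\N\to\N$ a \textit{$p$-logspace function} if it is bounded by a polynomial and the set of words $\{1^n01^i\mid i<g(n)\}$ belongs to $\ModL$. Every polynomially bounded function whose value at $n$ can be computed with $O(\log n)$ bits of memory has this property.

\begin{theorem}\label{main}
Let $k=\mathbb F_p$ and let $g:\N\to\N$ be a function. Then the following are equivalent:
\begin{enumerate}
\item There are a finite EI category $\E$ and $k\E$-modules $M,N$ such that $\dim\Ext^n_{k\E}(M,N)=g(n)$ for all $n\geqslant0$.
\item There are a graded finite EI category $\E$, with elementary abelian automorphism groups and with $k\E$ Koszul, and a $k\E$-module $N$ such that $\dim H^n(\E;N)=g(n)$ for all $n\geqslant0$.
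\item $g$ is a $p$-logspace function.
\end{enumerate}
\end{theorem}

The equalities hold in every degree, with no rational correction term. For instance, $H^n(\E;N)$ can be one-dimensional when $n$ is prime and zero otherwise. Its dimension can also be $\lfloor\log_2(n+1)\rfloor$, or $3^{\lfloor\log_2(n+1)\rfloor}$, which grows like $n^{\log_23}$. These examples extend by scalars to all fields of characteristic $p$. Wild behavior appears already over a single category:

\begin{corollary}\label{undec}
For $k=\mathbb F_p$ there is a finite EI category $\E$ with $k\E$ Koszul such that:
\begin{enumerate}
\item no algorithm decides, given a module $N$, whether $H^n(\E;N)=0$ for all $n>0$;
\item for infinitely many $d$ there is a module whose cohomology is non-zero in degree $d$ and zero in all other positive degrees.
\end{enumerate}
\end{corollary}

By (2), Auslander's condition on the vanishing of Ext fails for $k\E$. The first algebras failing it were found in \cite{JS}.

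Koszul EI categories are standardly stratified \cite[Proposition 6.6]{Li}, so this one-sided condition places no restriction on the dimensions. Imposing it on both sides is exactly what restores the behavior of finite groups:

\begin{theorem}\label{EV}
Let $\E$ be a finite EI category and $k$ a field of characteristic $p$. Then the following are equivalent:
\begin{enumerate}
\item $H^*(\E;\uk)$ is a finitely generated algebra, over which $\Ext^*_{k\E}(M,N)$ is finitely generated for all $M$ and $N$.
\item Both $\E$ and $\E^{\mathrm{op}}$ are standardly stratified; that is, the stabilizers of each morphism $x\to y$ in $\Aut(x)$ and in $\Aut(y)$ have orders prime to $p$.
\end{enumerate}
\end{theorem}

By \cite{Wang}, condition (2) also says that $k\E$ is Gorenstein.

The paper is arranged as follows. Section 2 proves that (1) implies (3) in Theorem \ref{main}. Since (2) trivially implies (1), it remains to realize a given function. In Section 3 we introduce a family of Koszul categories and construct over them a complex whose cohomology is a polynomial ring in one variable. In Section 4 we use it as a counter, to realize complexes whose differentials are given by local rules. Section 5 turns a computation into such a complex. The main difficulty there is to make an accepted input contribute a single cohomology class, rather than two classes in adjacent degrees. Theorem \ref{EV} is proved in Section 6.

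We fix some notation. Except in Section 6, $k=\mathbb F_p$. All EI categories are skeletal, and their modules are covariant functors to finite-dimensional vector spaces. We write $\uk$ for the constant module and $H^n(\E;N)=\Ext^n_{k\E}(\uk,N)$. For an object $x$, put $G_x=\Aut(x)$, and let $\Delta_x$ be the module with value $kG_x$ at $x$ and zero elsewhere. As in \cite{Li}, $\E$ is \textit{graded} if all factorizations of a morphism into unfactorizable ones have the same length. In that case $k\E$ is \textit{Koszul} if each $\Delta_x$ has a projective resolution whose $i$-th term is generated in degree $i$. We put $[s]=\{1,\ldots,s\}$, and $|a|$ is the sum of the entries of a vector $a$. Complexes are shifted by the rule $C[1]^n=C^{n+1}$.

\section{An Upper Bound for Ext Groups}

Let $A=k\E=A_0\oplus J$, where $A_0=\bigoplus_xkG_x$ and $J$ is spanned by the non-isomorphisms. Let $P\to A_0$ be a projective resolution of $A_0$-bimodules which is a direct sum of bimodule resolutions of the algebras $kG_x$. In this section tensor products of bimodules are taken over $A_0$. For an $A$-module $M$ put
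\[
F_m=A\otimes P\otimes(J\otimes P)^{\otimes m}\otimes M,\qquad m\geqslant0 .
\]
This is zero once $m$ reaches the number of objects. Applying the augmentation to one of the $m+1$ factors $P$, and multiplying its two neighbors, gives a chain map $F_m\to F_{m-1}$, where $F_{-1}=M$. The alternating sums of these maps make $F_\bullet$ a double complex.

\begin{lemma}
The total complex $F$ of $(F_m)_{m\geqslant 0}$ is a projective resolution of $M$.
\end{lemma}

\begin{proof}
The terms are projective, since tensoring with a term of $P$ produces projective $A_0$-modules. Put $W_m=(J\otimes P)^{\otimes m}\otimes M$. Using $A=A_0\oplus J$, the augmented complex is $\bigoplus_{m\geqslant0}\big((P\otimes W_m)\oplus W_m\big)$ as a vector space. Filter it by $m$, the number of factors $J$. The filtration is finite, and its quotients are shifted cones of the maps $P\otimes W_m\to W_m$. They are acyclic because $P\to A_0$ is a homotopy equivalence of complexes of right $A_0$-modules.
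\end{proof}

We use three known results. By Benson and Carlson \cite{BC}, the trivial module of a finite group has a projective resolution which is a tensor product of finitely many periodic complexes of finite-dimensional modules, concentrated in non-negative degrees. By \cite{BDHM}, comparing the rank of a matrix over $\mathbb F_p$ with a given integer is a problem in $\ModL$. By \cite{HRV}, a set decided in logarithmic space with an oracle in $\ModL$ is itself in $\ModL$.

\begin{proposition}\label{upper}
The function $n\mapsto\dim\Ext^n_{k\E}(M,N)$ is a $p$-logspace function.
\end{proposition}

\begin{proof}
Obtain $P$ by inducing the Benson--Carlson resolutions along the diagonals $G_x\to G_x\times G_x$. Let $\ell$ be an even common period of all the periodic factors. Then $C=\Hom_A(F,N)$ is a direct sum of spaces indexed by a chain of objects and a vector $a\in\N^j$. Here $a$ lists the degrees in the periodic factors, and $j$ is bounded. Each summand depends only on the chain and on $a$ modulo $\ell$.

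A component of the differential either changes one entry of $a$ by one, or inserts a block of zero entries. Its matrix is chosen from a fixed finite list, according to the chains and the residues modulo $\ell$. Hence $\dim C^n$ is polynomially bounded, and the matrix of $d^n:C^n\to C^{n+1}$ can be written down in space $O(\log n)$. Since
\[
\dim\Ext^n_{k\E}(M,N)=\dim C^n-\operatorname{rank}d^n-\operatorname{rank}d^{n-1},
\]
the last two quoted results finish the proof.
\end{proof}

\section{A Family of Koszul EI Categories}

Let $E_s=(\mathbb Z/p)^s$, written multiplicatively. An increasing injection $\iota:[s]\to[s']$ induces a coordinate projection $\iota^*:E_{s'}\to E_s$. Define $\E_r$ to have objects $0,\ldots,r$. A morphism $s'\to s$ is a pair $(\iota,\gamma)$, with $\iota$ as above and $\gamma\in E_s$, and composition is given by
\[
(\iota,\gamma)\circ(\iota',\gamma')=(\iota'\iota,\ \gamma\cdot\iota^*\gamma').
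\]
This is a finite EI category with $\Aut(s)=E_s$. It is graded, and morphisms $s'\to s$ have degree $s'-s$. Let $\mathcal P$ be the poset $\bullet\rightarrow\circ\leftarrow\bullet$.

\begin{proposition}
The algebra of $\E_r\times\mathcal P^j$ is Koszul for all $r,j\geqslant0$.
\end{proposition}

\begin{proof}
For $T\subseteq[s]$, let $P_T\subseteq k\E_r(s,-)$ be spanned by the morphisms $(\iota,\gamma)$ such that the image of $\iota$ avoids $T$. Then $P_T\cong k\E_r(s-|T|,-)$ is projective and generated in degree $|T|$. Alternating sums of inclusions define a complex with terms $\bigoplus_{|T|=i}P_T$.

At each object this complex is a direct sum, over the pairs $(\iota,\gamma)$, of the augmented chain complexes of the simplices with vertex sets $[s]\setminus\operatorname{im}\iota$. These are exact unless $\iota$ is bijective, so we have a linear resolution of $\Delta_s$. The simple $k\mathcal P$-modules have linear resolutions of length at most one. External tensor products of these resolutions prove the claim.
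\end{proof}

For a related Koszul property of ordered injections in characteristic zero, see \cite{GL}.

It is convenient to handle the injective modules of all the $\E_r$ together. Let $\mathcal J$ be the additive category whose objects are finite direct sums of pairs $(s,W)$, with $W$ a finitely generated free $kE_s$-module, and with
\[
\Hom_{\mathcal J}\big((s,W),(s',W')\big)=\bigoplus_{\iota:[s]\to[s']}\Hom_{kE_{s'}}(W,W').
\]
In the summand indexed by $\iota$, the group $E_{s'}$ acts on $W$ through $\iota^*$. Morphisms are composed by composing the injections and the linear maps. The rule $(s,W)\otimes(s',W')=(s+s',W\otimes W')$, together with concatenation of injections, makes $\mathcal J$ a monoidal category with unit $\mathbf1=(0,k)$. The functor
\[
\rho=\Hom_{\mathcal J}(\mathbf1,-),\qquad \rho(s,W)=W^{E_s},
\]
is monoidal.

For $s\leqslant r$ and any $kE_s$-module $W$, define a $k\E_r$-module by
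\[
W^\uparrow(s')=\prod_{\iota:[s]\to[s']}W,\qquad \big((\kappa,\gamma)w\big)_\iota=\iota^*(\gamma)\,w_{\kappa\iota}.
\]
The functor $W\mapsto W^\uparrow$ is exact and is right adjoint to evaluation at $s$. Thus $W^\uparrow$ is injective for free $W$, and $\Hom(\uk,W^\uparrow)=W^{E_s}$. A morphism $\psi$ of $\mathcal J$ in the summand indexed by $\iota$ induces the module map $(w_\kappa)_\kappa\mapsto(\psi(w_{\kappa'\iota}))_{\kappa'}$. This is compatible with composition and with $\rho$.

\begin{definition}
A complex over $\mathcal J$ is basic if it is a bounded below complex of finitely generated free $kE_s$-modules, for a single $s$, whose cohomology vanishes in high degrees. It is admissible if it has a finite, degreewise split filtration by subcomplexes with basic quotients.
\end{definition}

Shifts, mapping cones and tensor products of admissible complexes are admissible; for tensor products use the K\"unneth formula.

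\begin{proposition}\label{module}
Let $I$ be admissible.
\begin{enumerate}
\item For sufficiently large $r$ and $j$ there is a $k\E_r$-module $N$ with $H^n(\E_r;N)\cong H^{n+j}(\rho I)$ for all $n\geqslant1$.
\item If $g:\N\to\N$ satisfies $g(n)=\dim H^n(\rho I)$ for all large $n$, then $g$ satisfies condition (2) of Theorem \ref{main}.
\end{enumerate}
\end{proposition}

\begin{proof}
(1): Let $r$ be at least every $s$ occurring in $I$, and let $j\geqslant 1$ be such that the basic quotients have no cohomology above degree $j$. Then $I^\uparrow$ is a complex of injective modules, exact above degree $j$, and $\Hom(\uk,I^\uparrow)=\rho I$. Take for $N$ its module of cocycles in degree $j$.

(2): Enlarge $j$ so that $g(n)=\dim H^n(\rho I)$ for $n>j$. For any $\E$, a module over $\E\times\mathcal P$ is a diagram $N_1\to N_0\leftarrow N_2$ of $k\E$-modules. The projective resolution of the constant $k\mathcal P$-module gives a long exact sequence for its cohomology $H^*$:
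\[
\cdots\to H^n\to H^n(\E;N_1)\oplus H^n(\E;N_2)\to H^n(\E;N_0)\to H^{n+1}\to\cdots.
\]
So replacing a module $N'$ by $(0\to N'\leftarrow0)$ raises its cohomology by one degree, while replacing it by $(N'=N'=N')$ leaves its cohomology unchanged.

The constant module of $\E_r$ is the injective module $\mathbf 1^\uparrow$, so $H^*(\E_r;\uk)=k$. Therefore the diagram $(\uk\otimes H^0(\E_r;N)\to N\leftarrow0)$ has no cohomology in degrees $0$ and $1$, and has cohomology $H^{n-1}(\E_r;N)$ in degrees $n\geqslant2$. Raising $j-1$ more times, we get a module over $\E_r\times\mathcal P^j$ with cohomology of dimension $g(n)$ for $n>j$, and zero for $n\leqslant j$.

For each $n\leqslant j$, the two operations applied to $\uk$ give a module over the same category whose total cohomology is $k$ in degree $n$. Add $g(n)$ copies of it.
\end{proof}

The cohomology of $\mathbb Z/p$ consists of two copies of a polynomial ring, one in even and one in odd degrees. The next theorem removes the second copy.

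\begin{theorem}\label{counter}
There are an admissible complex $Q$, a chain map $u:Q\to Q$ of degree $2$ and a cocycle $q\in(\rho Q)^0$ such that the classes of $u^aq$, $a\in\N$, form a basis of $H^*(\rho Q)$.
\end{theorem}

\begin{proof}
Write $R=kE_1=k[t]/(t^p)$. The periodic injective resolution of $k$ is
\[
I_0=k[u]\otimes(R\oplus wR),\qquad d(a)=wta,\quad d(wa)=ut^{p-1}a\quad(a\in R),
\]
where $\deg w=1$ and $\deg u=2$. Put $B=I_0\otimes I_0$, and write $v$ for the operator $u$ of the second factor. Let $S=k[u,v]$.

By an \textit{$S$-complex} we mean a complex over $\mathcal J$ of the form $S\otimes F$, where $F$ is a graded object with finitely many terms and the differential is $S$-linear. Such complexes can be tensored over $S$, with unit $U=S\otimes\mathbf1$. For the rest of this proof, tensor products of $S$-complexes are taken over $S$.

\textbf{Step 1: a triangulated category.} As a complex of $k[u]$-modules, $I_0$ is the direct sum of the two-generator complexes $t^i\mapsto wt^{i+1}$, for $0\leqslant i\leqslant p-2$, and $w\mapsto ut^{p-1}$. On each of them $u$ is null-homotopic. Hence, for $j\geqslant1$, the cohomology of $B^{\otimes j}$ is a finitely generated $S$-module killed by $u$ and $v$. So $B^{\otimes j}$ is basic.

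Let $\mathcal T$ consist of the $S$-complexes obtained from the $B^{\otimes j}$, $j\geqslant1$, by finitely many shifts and cones. Its morphisms are $S$-linear chain maps modulo $S$-linear homotopy. This is a triangulated category, and its objects are admissible. Let $\mathcal D$ be its Verdier quotient by the objects $X$ with $\rho X$ acyclic. Then $H^*\rho$ is a cohomological functor from $\mathcal D$ to graded $S$-modules.

\textbf{Step 2: an idempotent.} We have $\rho B=S\otimes\Lambda$ with zero differential, where $\Lambda$ has dimensions $1,2,1$ in degrees $0,1,2$. Since $\rho=\Hom_{\mathcal J}(\mathbf1,-)$, this gives an $S$-linear chain map $\kappa:U\otimes_k\Lambda\to B$ with $\rho(\kappa)$ an isomorphism. Let $\eta:U\to B$ be its restriction to $\Lambda^0=k$.

As $\rho(X\otimes B)\cong\rho X\otimes_k\Lambda$, the functor $-\otimes B$ descends to $\mathcal D$. There $1\otimes\kappa:X\otimes_k\Lambda\to X\otimes B$ is a natural isomorphism. Composing its inverse with the projection $\Lambda\to\Lambda^0$ gives a natural map $\pi_X:X\otimes B\to X$ in $\mathcal D$, with $\pi_X(1_X\otimes\eta)=1_X$. Put
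\[
e=\pi_B\,(\eta\otimes1_B):B\to B\otimes B\to B.
\]
The two factorizations of $\eta\otimes\eta\otimes1_B$ give
\[
(e\otimes1)(\eta\otimes1)=(\pi_B\otimes1)(\eta\otimes\eta\otimes1)
=(\pi_B\otimes1)(1\otimes\eta\otimes1)(\eta\otimes1)=\eta\otimes1 .
\]
By naturality of $\pi$, we get $e^2=e\,\pi_B(\eta\otimes1)=\pi_B(e\otimes1)(\eta\otimes1)=e$. On $H^*\rho B=S\otimes\Lambda$, the map $e$ is the projection onto $S\otimes\Lambda^0$.

\textbf{Step 3: a cone.} We use an argument of Thomason \cite{Thomason}. The idempotent completion of $\mathcal D$ is triangulated and contains $\mathcal D$ as a full triangulated subcategory \cite{BS}. Let $Z$ be the image of $e$ in it, so that $H^*\rho Z=S$. The object $Z\oplus Z[1]$ is the cone of $1-e$, so it lies in $\mathcal D$ up to isomorphism. Hence so does the cone $Q$ of the morphism
\[
Z[-2]\oplus Z[-1]\longrightarrow Z\oplus Z[-1]
\]
given by $eve$ on the first summand and the identity on the second. We have $H^*\rho Q\cong S/vS=k[u]$ as a graded $S$-module. The objects of $\mathcal D$ are those of $\mathcal T$, so we may take $Q$ to be an admissible $S$-complex. Let $q$ represent a generator of its cohomology.
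\end{proof}

We fix $Q$, $u$ and $q$ once and for all, and regard $q$ as a chain map $\mathbf1\to Q$.

\section{Local Complexes}

A \textit{gap space} is a graded vector space described by a finite set of \textit{types} $\tau$, each having a length $j(\tau)\geqslant0$ and a degree $\deg\tau\in\mathbb Z$. Its basis consists of the pairs $(\tau;h)$ with $h\in\mathbb Z_{>0}^{j(\tau)}$, and $(\tau;h)$ has degree $\deg\tau+2|h|$. The entries of $h$ are called \textit{gaps}.

Let $L\geqslant1$. An \textit{$L$-box} is a set of basis elements obtained by fixing a type, declaring some gaps to be \textit{long}, fixing values smaller than $L$ for the others, and letting the long gaps take all values $\geqslant L$. The basis is a finite disjoint union of $L$-boxes. Subtracting $L$ from the long gaps identifies a box with some $\N^s$.

For an increasing injection $\iota:[s]\to[s']$ and $a\in\mathbb Z^s$, let $\iota_*a\in\mathbb Z^{s'}$ have entry $a_i$ in position $\iota(i)$ and zeros elsewhere. A map from a box $\N^s$ to the basis of a gap space is \textit{elementary} if it has the form $a\mapsto(\tau';b+\iota_*a)$ for fixed $\tau'$, $b$ and $\iota$.

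\begin{definition}
A linear map between gap spaces is local if, for some $L$, its restriction to every $L$-box is a linear combination of elementary maps.
\end{definition}

\begin{theorem}\label{local}
Let $C=C_0\oplus\cdots\oplus C_m$ be a direct sum of gap spaces, with a local differential $D$ of degree $1$ such that $D(C_j)\subseteq\bigoplus_{i<j}C_i$. Then there is an admissible complex $I$ with $H^*(\rho I)\cong H^*(C)$.
\end{theorem}

\begin{proof}
Call a map $\N^s\to\N^{s'}$ \textit{standard} if it has the form $a\mapsto b+\iota_*a$ with $b\in\N^{s'}$. Composites of standard maps are standard. Distinct standard maps induce linearly independent linear maps, since finitely many of them take distinct values at a point with $0\ll a_1\ll\cdots\ll a_s$.

Choose $L_0$ as in the definition of locality. The finitely many elementary maps occurring in $D$ change the values of long gaps by at most some constant $c\geqslant 0$. Put $L_j=L_0+jc$, and partition the basis of $C_j$ into $L_j$-boxes.

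Each $L_j$-box $\beta$ is contained in an $L_0$-box. Consider on $\beta$ one of the elementary maps into $C_i$, where $i<j$. It sends the long gaps of $\beta$ to gaps $\geqslant L_i$, and all other gaps of its image are constant. So it is a standard map into a single $L_i$-box. Thus $D$ is a finite matrix, indexed by the chosen boxes, whose entries are linear combinations of standard maps. By linear independence, all these maps have degree $1$, and $D^2=0$ holds as an identity between formal linear combinations of standard maps.

To a standard map $(b,\iota):\N^s\to\N^{s'}$ assign the chain map
\[
\psi_1\otimes\cdots\otimes\psi_{s'}:Q^{\otimes s}\to Q^{\otimes s'},\qquad
\psi_i=\begin{cases}u^{b_i}:Q\to Q&\text{if }i\in\operatorname{im}\iota,\\ u^{b_i}q:\mathbf1\to Q&\text{otherwise.}\end{cases}
\]
All $\psi_i$ have even degree, so this assignment respects composition. For a box $\beta\cong\N^s$ whose origin has degree $n_\beta$, put $I_\beta=Q^{\otimes s}[-n_\beta]$, with differential $(-1)^{n_\beta}d$.

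The matrix $D$ now defines an operator $\tilde D$ of degree $1$ on $I=\bigoplus_\beta I_\beta$, with $\tilde D^2=0$. A non-zero entry from $\beta$ to $\beta'$ forces $n_{\beta'}-n_\beta$ to be odd, so $\tilde D$ anticommutes with the differentials of the $I_\beta$. Adding $\tilde D$ to these differentials makes $I$ a complex. Filtering by $j$ shows that it is admissible.

Finally, send $a\in\beta$ to $u^{a_1}q\otimes\cdots\otimes u^{a_s}q\in\rho I_\beta$. This is a chain map $C\to\rho I$. By Theorem \ref{counter} it is a quasi-isomorphism on each quotient of the filtration, and hence a quasi-isomorphism.
\end{proof}

Here is our source of gap spaces. A \textit{marked interval} consists of an integer $n\geqslant0$, an element of a fixed finite set of data, and positions in $\{0,\ldots,n\}$ for a list of marks specified by the datum. The two ends $0$ and $n$ count as marks. Its type records the datum and the relations $<$, $=$, $>$ among the marks. Its gaps are the distances between consecutive occupied positions, so their sum is $n$. The marked intervals of any given set of types form a basis of a gap space, once degrees are assigned to the types.

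\begin{lemma}\label{marks}
Suppose a linear map sends each marked interval to a linear combination of marked intervals, by a rule depending only on the type of the input. Suppose that in each term every new mark is placed at a specified offset $0$ or $\pm1$ from a specified old mark, and that every old mark is used at least once. Then the map is local. It remains local if each term is afterwards relabeled and multiplied by a scalar according to its own type. In both cases one can take $L_0=3$ and $c=2$ in the preceding proof.
\end{lemma}

\begin{proof}
On a $3$-box the long gaps separate the marks into clusters, and relative positions within a cluster are constant. In each term of the output, every old cluster produces a non-empty cluster whose extreme positions differ from the old ones by at most one. The new clusters are disjoint and occur in the same order. Hence the type of the term and the gaps inside its clusters are constant on the box. Each remaining gap is an old long gap plus a constant of absolute value at most $2$.
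\end{proof}

\begin{remark}\label{uniform}
In this situation, the numbers $r$ and $j$ in Proposition \ref{module}(1) can be chosen in terms of $p$, $m$, the maximal number of marks and the maximal degree of a type. They do not depend on the number of types. Indeed, these quantities bound the integers $s$ and $n_\beta$ in the proof of Theorem \ref{local}. Moreover, the module $N$ can be computed from the rule defining $D$, since $Q$, $u$ and $q$ are given by fixed finite data.
\end{remark}

\section{Realization of Dimension Sequences}

An \textit{automaton} has finitely many states and finitely many pebbles. It works on an interval $\{0,\ldots,n\}$ carrying a fixed number of immovable marks, whose positions form its \textit{label} $\lambda$. A \textit{configuration} consists of a state and positions for the pebbles. There are finitely many transitions out of a configuration. They depend only on the state and on which pebbles, marks and ends coincide, and each moves every pebble by at most one step within the interval.

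We distinguish an initial configuration $z_0$ and a final configuration $z_\infty$. Each has a prescribed state and all pebbles at $0$. Let $\chi$ be a function from labels to $\{0,1\}$. We say that the automaton \textit{computes} $\chi$ if the following hold for all $\lambda$ and all $n\geqslant\max\lambda$:
\begin{enumerate}
\item there is no infinite run, starting from any configuration;
\item the number of runs from $z_0$ to $z_\infty$ is congruent to $\chi(\lambda)$ modulo $p$.
\end{enumerate}

\begin{lemma}\label{automaton}
Let $f$ be a $p$-logspace function. Then some automaton computes a function $\chi$ such that, for every large $m$, exactly $f(m)$ labels satisfy $\chi(\lambda)=1$ and $\max\lambda=m$.
\end{lemma}

\begin{proof}
Choose $c$ and $m_0\geqslant2$ with $f(m)\leqslant m^c$ for $m\geqslant m_0$. For $\lambda=(m,i_1,\ldots,i_c)$, put $\chi(\lambda)=1$ if $m\geqslant m_0$, all $i_j<m$, and $i=\sum_ji_jm^{j-1}$ satisfies $i<f(m)$. Put $\chi(\lambda)=0$ otherwise. This function has the required counting property.

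Run a machine for $f$ a total of $p-1$ times in succession, accepting if every run accepts. Its number of accepting computations on $1^m01^i$ is then congruent to $1$ or $0$, according as $i<f(m)$ or not. The work tape and the position of the input head occupy $O(\log m)$ bits. They can therefore be stored in a bounded number of pebble positions between $0$ and $m$, and updated by deterministic subroutines. This is the usual simulation of logarithmic space by automata with several heads \cite{Hartmanis}. It preserves the number of accepting computations and takes time polynomial in $m$. We precede it by a test of the conditions $m\geqslant m_0$ and $i_j<m$.

To exclude infinite runs, add $b$ clock pebbles, each with a direction stored in the state and initially pointing right. At each step, the first clock pebble which has not reached the end it faces advances by one, and the earlier ones reverse their directions. If there is no such pebble, the run stops. If $v_i$ is the distance from the $i$-th clock pebble to the end it faces, then $\sum_i v_i(n+1)^{i-1}$ decreases by one at each step. Its value at $z_0$ is $(n+1)^b-1$, so for large $b$ no accepting computation is cut short.

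On acceptance, the automaton stops the clock, moves all pebbles left until they are at $0$, and halts in $z_\infty$.
\end{proof}

Fix an automaton computing $\chi$, a label $\lambda$, and $n\geqslant\max\lambda$. Let $X_0$ have the configurations $z$ as a basis, and let $X_1$ be a second copy with basis $\hat z$. Let $\sigma z$ be the sum of the successors of $z$, counted with multiplicity; the operator $\sigma$ is nilpotent. Let $\alpha$ be the coefficient of $z_\infty$, on either copy. Define a two-term chain complex $X$ by
\[
\partial:X_1\to X_0,\qquad\partial\hat z=z-\sigma z-\alpha(z)z_0 .
\]
Identify the two copies for a moment, and put $\xi=(1-\sigma)^{-1}z_0$ and $\omega=\alpha(1-\sigma)^{-1}$. Then
\[
\alpha(\xi)=\omega(z_0)=\chi(\lambda),\qquad\partial=(1-\sigma)\big(1-\xi\,\alpha(-)\big).
\]
If $\chi(\lambda)=0$, then $X$ is acyclic. If $\chi(\lambda)=1$, then $H_1(X)$ is spanned by $\xi\in X_1$, and $H_0(X)$ by the class of $z_0$. In that case $\alpha$ and $\omega$ give a quasi-isomorphism from $X$ to the complex $\bar X=k\bar\xi\oplus k\bar z$ with zero differential.

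We next replace these two adjacent classes by two classes three degrees apart. The construction is an algebraic imitation of Bott's theorem that the non-empty subsets of a circle with at most three points form a $3$-sphere \cite{Bott}.

Let $K(X)=\operatorname{Sym}(X_0)\otimes\bigwedge(X_1)$, with $\partial$ extended as a derivation. Let $K^j$ be the subcomplex spanned by products of $j$ generators. Define a linear map $\phi:X\to K^p$ on the bases by
\[
\phi(z)=z^p,\qquad\phi(\hat z)=(\partial\hat z)^{p-1}\hat z .
\]
Raising to the $p$-th power is $\mathbb F_p$-linear on $X_0$. Hence $\partial\phi(\hat z)=(\partial\hat z)^p=\phi(\partial\hat z)$, and $\phi$ is a chain map. Let $Y=Y(n,\lambda)$ be the mapping cone of
\[
\mu:X\otimes X\to K^2\oplus K^{p+1},\qquad a\otimes b\mapsto(ab,\ \phi(a)b).
\]
Thus $Y_j=(X\otimes X)_{j-1}\oplus K^2_j\oplus K^{p+1}_j$.

\begin{lemma}\label{sphere}
If $\chi(\lambda)=0$, then $Y$ is acyclic. If $\chi(\lambda)=1$, then $Y$ has one-dimensional homology in degrees $0$ and $3$, and no other homology. In that case $H_0(Y)$ is generated by $(z_0^2,0)$, and $H_3(Y)$ by a cycle with component $\xi\otimes\xi$ in $X_1\otimes X_1$.
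\end{lemma}

\begin{proof}
The construction $K$ takes direct sums to tensor products. It takes an acyclic two-term complex to the Koszul complex of a polynomial ring, whose homology is $k$. This proves the first statement.

Suppose $\chi(\lambda)=1$. For the same reason, $K(X)\to K(\bar X)$ is a quasi-isomorphism. So $H_*(K^j)$ has basis $\bar z^j,\ \bar z^{j-1}\bar\xi$ for $j\geqslant1$. The map $K(X)\to K(\bar X)$ kills every $\partial\hat z$, and hence kills $\phi(X_1)$. Therefore $\mu$ acts on homology by
\begin{align*}
z_0\otimes z_0&\mapsto(\bar z^2,\bar z^{p+1}),&\xi\otimes z_0&\mapsto(\bar z\bar\xi,0),\\
z_0\otimes\xi&\mapsto(\bar z\bar\xi,\bar z^p\bar\xi),&\xi\otimes\xi&\mapsto0 .
\end{align*}
It is injective with one-dimensional cokernel in degree $0$, bijective in degree $1$, and zero in degree $2$. The long exact sequence of the cone gives the result.
\end{proof}

\begin{proposition}\label{realize}
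If an automaton computes $\chi$, then there is an admissible complex $I$ such that $H^*(\rho I)$ has a basis consisting of one class of degree $2\max\lambda$ for each label $\lambda$ with $\chi(\lambda)=1$.
\end{proposition}

\begin{proof}
Put $C_j=\bigoplus_{\lambda}\bigoplus_{n\geqslant\max\lambda}Y_j(n,\lambda)$ and $C=\bigoplus_jC_j$. Give $Y_j(n,\lambda)$ cohomological degree $2n+3-j$, and let $d$ be the sum of the differentials of the complexes $Y(n,\lambda)$. For $n>\max\lambda$ define
\[
\theta:Y_3(n,\lambda)\to Y_0(n-1,\lambda)
\]
by applying $\alpha\otimes\alpha$ to the component in $X_1\otimes X_1$ and multiplying the result by $(z_0^2,0)$. Let $\theta$ vanish on all other summands.

Both $d$ and $\theta$ have degree $1$. We have $d\theta=0$ and $\theta^2=0$ because $\theta$ takes values in $C_0$. We have $\theta d=0$ because $(X\otimes X)_3=0$, so that $d(Y_4)$ has no component in $X_1\otimes X_1$. Thus $D=d+\theta$ is a differential, and it strictly lowers $j$.

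Each $C_j$ is a gap space. Indeed, a basis element of $X\otimes X$, $K^2$ or $K^{p+1}$ is a list of at most $p+1$ configurations on the same labeled interval, and so is a marked interval. For monomials we require the factors to be listed in lexicographic order, without repeated exterior factors. This is a condition on the type alone.

The operator $D$ satisfies Lemma \ref{marks}. The map $\partial$ moves pebbles by at most one step; here we use that $z_0$ and $z_\infty$ have their pebbles in the same place. The map $\mu$ copies configurations and applies $\partial$ to some of the copies. The map $\theta$ changes states and moves the right end by one step. Sorting the factors of a monomial, with the resulting sign or zero, depends only on its type. So Theorem \ref{local} applies, and it remains to compute $H^*(C)$.

The complex $C$ is a direct sum over the labels. Filter each summand by $n$; the filtration is finite in each degree. If $\chi(\lambda)=0$, the summand is acyclic by Lemma \ref{sphere}. If $\chi(\lambda)=1$, the first page of the spectral sequence has classes $\gamma_n$ of degree $2n$ and $\delta_n$ of degree $2n+3$, for all $n\geqslant\max\lambda$. Since $\alpha(\xi)=1$, the map $\theta$ sends $\gamma_{n+1}$ to $\delta_n$. Only $\gamma_{\max\lambda}$ survives.
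\end{proof}

We can now prove the first two results of the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{upper}, it remains to show that (3) implies (2). If $g$ is a $p$-logspace function, then so are $m\mapsto g(2m)$ and $m\mapsto g(2m+1)$. Apply Lemma \ref{automaton} and Proposition \ref{realize} to these two functions, obtaining admissible complexes $I'$ and $I''$. Then $I=I'\oplus I''[-1]$ satisfies $\dim H^n(\rho I)=g(n)$ for all large $n$. Now use Proposition \ref{module}(2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{undec}]
It is undecidable whether a two-counter machine $T$, started with empty counters, halts \cite{Minsky}. For a label consisting of one number $m$, put $\chi_T(m)=1$ if $T$ halts after exactly $m$ steps, and $\chi_T(m)=0$ otherwise.

An automaton with three pebbles computes $\chi_T$. Two pebbles hold the counters, and the third moves right at each simulated step. A run stops if a pebble would leave the interval. If $T$ halts while the third pebble is at $m$, all pebbles return to $0$ and the automaton enters $z_\infty$.

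Only the set of states and the transitions depend on $T$. By Propositions \ref{realize} and \ref{module}(1) and Remark \ref{uniform}, there are $r$ and $j$ independent of $T$, and a $k\E_r$-module $N_T$ computable from $T$, with the following property. For $n\geqslant1$, the group $H^n(\E_r;N_T)$ is non-zero exactly when $T$ halts after $(n+j)/2$ steps.

Halting times are unbounded, which proves (2) for $\E=\E_r$. An algorithm as in (1), together with a direct simulation of the first $j$ steps, would decide whether $T$ halts.
\end{proof}

\section{Finite EI Categories with Noetherian Cohomology}

In this section $k$ is any field of characteristic $p$, and $H=H^*(\E;\uk)$. The objectwise tensor product is exact, so $H$ is graded commutative and acts on $\Ext^*_{k\E}(M,N)$. Up to sign, the action can be computed through either $\Ext^*_{k\E}(M,M)$ or $\Ext^*_{k\E}(N,N)$. We write $x<y$ if there is a non-isomorphism $x\to y$.

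For a chain $\sigma=(x_0\to\cdots\to x_m)$ of non-isomorphisms, let $G_\sigma\leqslant\prod_iG_{x_i}$ be its automorphism group. By \cite{Slominska}, the classifying space of $\E$ is the homotopy colimit of the spaces $BG_\sigma$ over the finite poset of isomorphism classes of chains. This gives a multiplicative spectral sequence with finitely many columns,
\[
E_2^{s,t}={\lim_\sigma}^s\,H^t(G_\sigma;k)\Longrightarrow H^{s+t}(\E;\uk),
\]
whose edge map is given by restriction. The next lemma adapts an argument of Quillen \cite{Quillen}.

\begin{lemma}\label{param}
If condition (2) of Theorem \ref{EV} holds, then $H$ has a finitely generated subalgebra $S$, concentrated in even degrees, over which every $H^*(G_x;k)$ is a finitely generated module.
\end{lemma}

\begin{proof}
Let $d$ be a common multiple of the orders $|G_x|$. Let $V_x$ be the sum of $d/|G_x|$ copies of the complex regular representation of $G_x$.

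For a chain $\sigma$, each projection $G_\sigma\to G_{x_i}$ is injective on a Sylow $p$-subgroup $G'$ of $G_\sigma$. Indeed, if an element of $G'$ has one trivial component, then its adjacent components are $p$-elements stabilizing a morphism, and hence are trivial. Consequently all the $V_{x_i}$ restrict to the same multiple of the regular representation of $G'$.

Restriction to $G'$ is injective in mod $p$ cohomology. So the $i$-th Chern classes of the $V_x$ define an element $c_i\in E_2^{0,2i}$, for $1\leqslant i\leqslant d$. The $p$-th power of an even class on any page is a cycle, and there are finitely many columns. Thus a suitable power of each $c_i$ lifts to $H$. Let $S$ be generated by these lifts. By Venkov's theorem \cite{Venkov,Quillen}, the cohomology of a finite group is finitely generated as a module over the algebra generated by the Chern classes of a faithful representation. It is then also finitely generated over the algebra generated by powers of these classes.
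\end{proof}

\begin{proof}[Proof of Theorem \ref{EV}]
(2) implies (1): Take $S$ as in Lemma \ref{param}. Each $k\E(x,y)$ is a projective right $kG_x$-module, so the functor $V\mapsto k\E(x,-)\otimes_{kG_x}V$ is exact. Evaluation at $x$ therefore gives an $H$-linear isomorphism
\[
\Ext^*_{k\E}\big(k\E(x,-)\otimes_{kG_x}V,\,N\big)\cong\Ext^*_{kG_x}\big(V,N(x)\big).
\]
The right-hand side is finitely generated over $H^*(G_x;k)$ by \cite{Evens}, and hence over $S$.

A simple module $M$ supported at $x$ is a quotient of $k\E(x,-)\otimes_{kG_x}M(x)$, with kernel supported on objects $y>x$. Descending induction on $x$ and long exact sequences now show that $\Ext^*_{k\E}(M,N)$ is finitely generated over $S$ for all simple $M$, and then for all $M$. The case $M=N=\uk$ shows that $H$ is a finitely generated algebra.

(1) implies (2): The kernel of $k\E(x,-)\to\Delta_x$ has a resolution by sums of modules $k\E(y,-)$ with $y>x$. Hence $\Ext^n_{k\E}(\Delta_x,\Delta_x)=0$ for $n>0$, and $H^{>0}$ annihilates $\Ext^*_{k\E}(\Delta_x,N)$. Being finitely generated, this module is finite-dimensional. Taking for $N$ the sum of the simple modules, we see that every $\Delta_x$ has finite projective dimension.

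This property is preserved by extension to the algebraic closure of $k$. By \cite[Proposition 6.7]{Li}, it is equivalent to $\E$ being standardly stratified. Vector space duality preserves $\uk$ and tensor products, so (1) also holds for $\E^{\mathrm{op}}$, and the same argument applies to it.
\end{proof}

Theorem \ref{main} allows arbitrary coefficients, and we have not determined which sequences occur with constant coefficients. The following example shows that they need not be eventually quasi-polynomial either.

\begin{example}
Let $p=2$. Attach $V=(\mathbb Z/2)^2$ to the interior of a triangle, its three quotients of order two to the edges, and the trivial group to the vertices. Let $\E$ have the seven faces as objects. For $\tau\subseteq\sigma$, let the morphisms $\sigma\to\tau$ be the elements of the group of $\tau$, composed using the quotient maps.

The classifying space of $\E$ is the homotopy colimit of the classifying spaces of these seven groups. Filter it by the dimension of the faces. Row $0$ of the resulting spectral sequence is the cellular cochain complex of the triangle. Row $t>0$ consists of one map $k^3\to H^t(V;k)$, from column $1$ to column $2$, and there are no higher differentials.

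Writing $H^*(V;k)=k[a,b]$, the image of this map is spanned by $a^t$, $b^t$ and $(a+b)^t$. Its rank is $3-\delta(t)$, where $\delta$ is the characteristic function of $\{1,2,4,8,\ldots\}$. Therefore
\[
\dim H^n(\E;\uk)=n-4+\delta(n-1)+\delta(n-2),\qquad n\geqslant3,
\]
and the Poincar\'e series of $\E$ is not rational.
\end{example}

\end{document}
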